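# How cancellation fails in the semiring of finite dynamical systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finite dynamical systems (FDSs), taken up to isomorphism, form a semiring under disjoint union and direct product. Naquin and Gadouleau showed that $AX=AY$ forces $X=Y$ exactly when $A$ has a fixpoint. We determine what happens for every other $A$. Firstly, we describe all pairs with $AX=AY$ through an explicit basis. Secondly, we show that the smallest pair with $X\ne Y$ is unique, and we give it explicitly. Thirdly, we find the maximum number of quotients with $n$ states: its logarithm is asymptotic to a constant times $n/\log n$, or times $\sqrt n$ for permutations, and we determine both constants for every $A$. This yields the maximal order of the logarithm of the number of factorisations of an FDS, and of a permutation. Fourthly, we count the quotients by any fixed $A$ in polynomial time, with an exponent independent of $A$. The results on quotients hold for all non-constant polynomials in one variable.

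***Keywords:*** finite dynamical systems; cancellation; zero divisors; factorisation; graph direct product

## 1 Introduction

A finite dynamical system (FDS) is a map from a finite set of states to itself. Two systems can be placed side by side or run in parallel, and these two operations make the set $\mathbb D$ of FDSs a semiring [2]. Solving $AX=B$ amounts to recovering one part of a parallel system from the whole and from the other part.

The main theorem of Naquin and Gadouleau [12] says that $A$ is *cancellative*, meaning that $AX=AY$ implies $X=Y$, if and only if $A$ has a fixpoint. When $A$ has no fixpoint, their proof provides one pair $X\neq Y$ with $AX=AY$. This leaves three problems.

1. What are all such pairs, and how small can they be?
2. How many solutions can $AX=B$ have?
3. Can these solutions be found and counted efficiently for a given $A$?

This paper makes five contributions, which answer these problems. Let $L$ be the set of cycle lengths of $A\neq0$, and let $\alpha=2.9557\ldots$ be the growth rate of the number of rooted trees.

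1. We construct a basis of the group of formal differences of FDSs, independent of $A$, such that $AX=AY$ if and only if $X-Y$ is supported on an explicit part of this basis (Theorem 8).

2. If $A$ has no fixpoint, the least size of a pair $X\ne Y$ with $AX=AY$ is exactly
$$\tau_L=\min\{2^{\omega(m)-1}m:\ m\text{ squarefree},\ \gcd(m,a)>1\text{ for all }a\in L\},$$
where $\omega(m)$ counts the prime factors of $m$. Only one pair has this size (Theorem 9).

3. The maximum over $B$ of the number of $n$-state solutions of $AX=B$ is
$$\exp\Big((\kappa_L\log\alpha+o(1))\frac n{\log n}\Big),$$
where $\kappa_L$ is given by a finite maximisation (Theorem 12). This constant vanishes exactly when $A$ has a fixpoint, and its largest value is $\frac14\log5$. For solutions that are permutations, the maximum is $\exp((2\sqrt{J_L}+o(1))\sqrt n)$ for an explicit $J_L$ (Theorem 13).

4. The maximum number of factorisations into irreducibles is $\exp((0.1878\ldots+o(1))N/\log N)$ for FDSs with at most $N$ states, and $\exp((0.4942\ldots+o(1))\sqrt N)$ for permutations (Theorem 15).

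5. For each fixed $A$, the solutions of $AX=B$ can be counted in polynomial time for arbitrary $B$, and the exponent does not depend on $A$ (Theorem 17).

In items 1, 2, 3 and 5, the map $X\mapsto AX$ can be replaced by any non-constant polynomial.

The qualitative theory is well established. Lovász [10, 11] studied cancellation for relational structures by counting homomorphisms, and our starting point, Lemma 2, is a direct application of his method. Ploščica and Zelina [14] proved the fixpoint criterion for finite unary algebras. Porreca and Rolland [15] extended it to polynomials over $\mathbb D$, and this was carried over to partial systems in [7]. For general digraphs and certain divisors, Hammack and Smith [8] generate all quotients from permutations of the vertex set.

The closest quantitative work is that of Bridoux, Crespelle, Phan and Richard [1], which concerns permutations. They construct examples of size $N$ with a superpolynomial number, of the form $\exp(N^{o(1)})$, of quotients and of factorisations. They also bound the number of factorisations by $\exp(O(\sqrt N))$, and expect this bound to be far from the truth. Item 4 shows that it has the right order and gives the constant.

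On the algorithmic side, [1] counts the quotients of permutations in time $O(|B|^3(|B|/|A|)^D)$, where $D$ is the number of divisors of $\operatorname{lcm}L$. Porreca and Rolland [16] allow transient states and find one solution in polynomial time when $\min L$ divides all of $L$. Item 5 uses their algorithm as a subroutine. It needs neither restriction, and it removes $D$ from the exponent of $|B|$.

Section 2 sets up the notation and reduces cancellation to permutations. Section 3 describes all failures of cancellation and the smallest one. Sections 4 and 5 count quotients and factorisations, respectively. Section 6 gives the algorithm, and Section 7 lists some remaining questions.

## 2 General definitions

FDSs are taken up to isomorphism. The sum $A+B$ is the disjoint union, the product $AB$ is the map $(a,b)\mapsto(A(a),B(b))$, and $|A|$ is the number of states. A connected FDS consists of one cycle with a rooted tree anchored on each of its states. It is a *dendron* if this cycle has length $1$. A *permutation* is a sum of cycles $C_k$. A *virtual* FDS is a formal integer combination of connected FDSs.

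We write $\wedge$ for the gcd, $\vee$ for the lcm, $v_q$ for the valuation at a prime $q$, and $\mu$ for the Möbius function. Recall that $C_aC_b=(a\wedge b)C_{a\vee b}$. Logarithms are natural. The number $p(s)$ of partitions of $s$, which is the number of permutations with $s$ states, satisfies [4]
$$p(s)\le\exp\big(\pi\sqrt{2s/3}\big).\tag{1}$$

Let $L(A)$ be the set of cycle lengths of $A$. Throughout, $P=\sum_{i=0}^rA_iX^i$ is a non-constant polynomial over $\mathbb D$, and $L(P)=L(A_1+\dots+A_r)$.

For a finite non-empty set $L$ of positive integers, write
$$X\equiv_LY\quad\text{if}\quad C_aX=C_aY\text{ for all }a\in L.$$
Let $c_L(X)$ be the cardinality of the class of $X$. Equivalent FDSs have the same size, and the class of a permutation contains only permutations. Moreover, $c_L(X+Y)\ge c_L(X)$.

### 2.1 Homomorphisms

Let $\hom(T,X)$ be the number of maps $f$ from the states of $T$ to those of $X$ with $f\circ T=X\circ f$. For connected $T$, this number is additive and multiplicative in $X$. It is positive exactly when the cycle length of $T$ is a multiple of an element of $L(X)$, because $T$ retracts onto its cycle.

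**Lemma 1** (Lovász [10]). *If $\hom(T,X)=\hom(T,Y)$ for all connected $T$, then $X=Y$.*

*Proof.* Multiplying over components gives the equality for all $T$. Every homomorphism is a quotient map followed by an embedding. By induction on $|T|$, each $T$ therefore has as many embeddings into $X$ as into $Y$. Hence $X$ and $Y$ embed into each other. ∎

**Lemma 2.** *$P(X)=P(Y)$ if and only if $X\equiv_{L(P)}Y$.*

*Proof.* For connected $T$, we have $\hom(T,P(X))=\sum_i\hom(T,A_i)\hom(T,X)^i$. This is a strictly increasing function of $\hom(T,X)$ if the cycle length of $T$ is a multiple of an element of $L(P)$, and is constant otherwise. By Lemma 1, $P(X)=P(Y)$ if and only if $\hom(T,X)=\hom(T,Y)$ for all $T$ of the first kind. Applying the same statement to each polynomial $C_aX$, $a\in L(P)$, gives the result. ∎

Thus the set of solutions of $P(X)=B$ is either empty or a class of $\equiv_{L(P)}$.

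### 2.2 Primitive FDSs

A connected FDS is determined by the cyclic word of the trees anchored on its cycle. We call it *primitive* if this word is not a proper power. In particular, dendrons are primitive.

Let $W$ be primitive, with cycle length $k(W)$. Let $W[C_m]$ be the connected FDS whose word is that of $W$ repeated $m$ times, and extend $Z\mapsto W[Z]$ additively to virtual permutations. Every cyclic word is a power of a unique primitive one. Hence every FDS can be written uniquely as
$$X=\sum_{W\text{ primitive}}W[X_W],$$
where the $X_W$ are permutations, almost all zero. We have $|X|=\sum_W|W||X_W|$.

Put $L_k=\{a/(a\wedge k):a\in L\}$.

**Lemma 3.** *If $W$ is primitive, $k=k(W)$ and $a'=a/(a\wedge k)$, then $C_aW[Z]=(a\wedge k)\,W[C_{a'}Z]$. Consequently, $X\equiv_LY$ if and only if $X_W\equiv_{L_{k(W)}}Y_W$ for all $W$, and*
$$c_L(X)=\prod_Wc_{L_{k(W)}}(X_W).$$

*Proof.* Each state of $C_a$ has exactly one predecessor. So $C_aW[C_m]$ consists of $a\wedge km$ cycles of length $a\vee km$, each carrying the word of $W$ repeated periodically, as in [12]. Comparing valuations gives $a\vee km=k(a'\vee m)$, and hence $a\wedge km=(a\wedge k)(a'\wedge m)$. This proves the formula. The rest follows from the uniqueness of the decomposition. ∎

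If $b\mid a$, then $C_aC_b=bC_a$, so $C_bX=C_bY$ implies $C_aX=C_aY$. Therefore
$$X\equiv_{L_k}Y\implies X\equiv_LY.\tag{2}$$

### 2.3 Permutations

The following splitting is a version of the decomposition in [1]. Fix a common multiple $\ell$ of the elements of $L$. Call $y\ge1$ *free* if $v_q(y)>v_q(\ell)$ for every prime $q\mid y$, and let $\ell_y$ be the largest divisor of $\ell$ coprime to $y$.

Every positive integer is uniquely of the form $ye$ with $y$ free and $e\mid\ell_y$. Hence every permutation is uniquely of the form
$$Z=\sum_{y\text{ free}}C_yZ_y,$$
where $Z_y$ is a permutation whose cycle lengths divide $\ell_y$. Put $L\wedge u=\{a\wedge u:a\in L\}$.

**Lemma 4.** *Let $a\mid\ell$. Then $C_aZ=C_aZ'$ if and only if $C_{a\wedge\ell_y}Z_y=C_{a\wedge\ell_y}Z'_y$ for all free $y$. Consequently, $c_L(Z)=\prod_yc_{L\wedge\ell_y}(Z_y)$.*

*Proof.* Write $a=bb'$ with $b=a\wedge\ell_y$. Then $b\wedge b'=1$ and $b'\mid y$, so $C_aC_yZ_y=b'C_y(C_bZ_y)$. The cycle lengths of $C_bZ_y$ divide $\ell_y$. Thus $(C_aZ)_y=b'C_bZ_y$, which proves the first claim.

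For the second, note that if $C_bV=C_bZ_y$, then the cycle lengths of $V$ also divide $\ell_y$. ∎

## 3 Non-cancellative finite dynamical systems

We first find a basis adapted to all the relations $\equiv_L$ at once. We then use it to locate the smallest failure of cancellation.

### 3.1 All failures of cancellation

For a permutation $Z$, let $\nu_d(Z)$ be the number of states lying on cycles whose length is a multiple of $d$. Extend $\nu_d$ linearly to virtual permutations. Its values are multiples of $d$. Define
$$E_d=\sum_{e\mid d}\mu(d/e)\,\frac de\,C_e.$$
For instance, $E_2=C_2-2C_1$ and $E_6=C_6-2C_3-3C_2+6C_1$. Möbius inversion is a classical tool for virtual permutations [3]; see [6] for a related computation modulo $2$.

**Lemma 5.** *The $E_d$ form a basis of the group of virtual permutations, and $Z=\sum_d\frac{\nu_d(Z)}dE_d$.*

*Proof.* The change of basis from the $C_d$ to the $E_d$ is unitriangular. Moreover, $\nu_f(E_d)=d\sum_{f\mid e\mid d}\mu(d/e)$, which equals $d$ if $f=d$ and $0$ otherwise. ∎

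**Definition 6.** An integer $a$ *hides* $d$ if $0<v_q(d)\le v_q(a)$ for some prime $q$. A set $L$ *hides* $d$ if each of its elements does.

**Lemma 7.** *A virtual permutation $Z$ satisfies $C_aZ=0$ if and only if $\nu_d(Z)=0$ for every $d$ not hidden by $a$.*

*Proof.* If $a$ does not hide $d$, then $d\mid a\vee x$ if and only if $d\mid x$. Hence $\nu_d(C_aZ)=a\,\nu_d(Z)$, which proves necessity.

Now suppose that $a$ hides $d$ through the prime $q$. The indices of the non-zero terms of $E_d$ come in pairs $e,\,e/q$ with $v_q(e)=v_q(d)$, and the two terms have opposite signs. After multiplication by $C_a$, both terms consist of $ad$ states on cycles of length $a\vee e=a\vee(e/q)$. They cancel, so $C_aE_d=0$. Sufficiency now follows from Lemma 5. ∎

**Theorem 8.** *Let $L=L(P)$. For $X,Y\in\mathbb D$, the following are equivalent.*

1. *$P(X)=P(Y)$.*
2. *$\nu_d(X_W)=\nu_d(Y_W)$ for all primitive $W$ and all $d$ not hidden by $L_{k(W)}$.*
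3. *$X-Y$ is an integer combination of the elements $W[E_d]$ such that $L_{k(W)}$ hides $d$.*

*In particular, for $L=L(A)$, the elements in 3 form a basis of the group of virtual FDSs annihilated by $A$.*

*Proof.* Lemmas 2, 3 and 7 show that 1 and 2 are equivalent. By Lemma 5, the $W[E_d]$ form a basis of the group of virtual FDSs, in which $X-Y$ has coordinates $\nu_d(X_W-Y_W)/d$. So 2 and 3 are equivalent. ∎

If $1\in L$, nothing is hidden. If $1\notin L$, then $L=L_1$ hides the product of the primes that divide its elements. We thus recover the fixpoint criteria of [12] and [15].

### 3.2 The smallest failure

Suppose that $1\notin L$. A squarefree $m$ is hidden by $L$ if and only if $m\wedge a>1$ for all $a\in L$. Among these integers, let $m_L$ minimise $2^{\omega(m)}m=\prod_{q\mid m}2q$. This product determines $m$, so $m_L$ is unique. By minimality, $m_L$ divides $\operatorname{lcm}L$.

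Write $E_{m_L}=E^+-E^-$, where $E^+$ and $E^-$ are permutations with no cycle length in common. Each has $\tau_L=2^{\omega(m_L)-1}m_L$ states. The lower bound below adapts the argument of Frankl and Pach [5] for null designs.

**Theorem 9.** *Let $L=L(P)$ and $1\notin L$. If $X\ne Y$ and $P(X)=P(Y)$, then $|X|=|Y|\ge\tau_L$. The only such pair with $\tau_L$ states is $\{E^+,E^-\}$.*

*Proof.* Theorem 8 gives $P(E^+)=P(E^-)$. Let $X\neq Y$ with $X\equiv_LY$, and put $m=m_L$.

*Permutations.* Suppose first that $X$ and $Y$ are permutations. Let $Z=X-Y$, and let $z(x)$ be $x$ times the coefficient of $C_x$ in $Z$. Choose $d$ minimal for divisibility such that $\nu_d(Z)\neq0$. By Lemma 7, $L$ hides $d$. It therefore also hides the product of the primes dividing $d$, so $2^{\omega(d)}d\ge2\tau_L$, with equality only if $d=m$.

For $e\mid d$, let $s(e)=\sum_{x:\,x\wedge d=e}z(x)$. For every $f\mid d$, we have $\sum_{f\mid e\mid d}s(e)=\nu_f(Z)$, which vanishes unless $f=d$. Möbius inversion gives $s(e)=\mu(d/e)\nu_d(Z)$. Hence
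$$2|X|\ge\sum_x|z(x)|\ge\sum_{e\mid d}|s(e)|=2^{\omega(d)}|\nu_d(Z)|\ge2^{\omega(d)}d\ge2\tau_L.$$

Suppose that $|X|=\tau_L$, so that equality holds throughout. Then $m$ is the only possible choice of $d$, and
$$\sum_{m\mid x}|z(x)|=|s(m)|=|\nu_m(Z)|=m.$$
If $\nu_f(Z)\ne0$, it follows that $m\mid f$ and $f\le|\nu_f(Z)|\le m$, so $f=m$. By Lemma 5, $Z=\pm E_m$. Comparing sizes gives $\{X,Y\}=\{E^+,E^-\}$.

*General case.* Choose $W$ with $X_W\ne Y_W$. By Lemma 3 and (2), $X_W\equiv_LY_W$. Thus $|X|\ge|W||X_W|\ge|W|\tau_L$. Equality with $\tau_L$ forces $W=C_1$, $X=X_W$ and $Y=Y_W$, which is the previous case. ∎

**Example 10.** If $L=\{2,3\}$, then $m_L=6$. The smallest failure is
$$A(C_6+6C_1)=A(2C_3+3C_2),$$
where the quotients have $12$ states; those constructed in [12] have $72$. If $L=\{22,33\}$, then $m_L=11$. If $L=\{26,39\}$, then $m_L=6$, although both cycle lengths are multiples of $13$.

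## 4 Number of quotients

Let $Q_L(n)$ be the maximum of $c_L(X)$ over all FDSs with $n$ states, and let $R_L(n)$ be the maximum over all permutations with $n$ states. Both are non-decreasing in $n$. By Lemma 2, $Q_{L(P)}(n)$ is the maximum over $B$ of the number of $n$-state solutions of $P(X)=B$.

### 4.1 General FDSs

Define
$$\kappa_L=\sup\Big\{\frac{\log c_L(Z)}{|Z|}:\ Z\text{ a non-empty permutation}\Big\}.$$

**Lemma 11.** *If $1\in L$, then $\kappa_L=0$. Otherwise the supremum is attained with $|Z|\le14\tau_L^2$, and*
$$\frac{\log2}{\tau_L}\le\kappa_L\le\frac{\log5}4.$$
*The upper bound is attained if and only if $12$ divides every element of $L$. For a prime $q$, $\kappa_{\{q\}}=(\log2)/q$.*

*Proof.* The first claim is clear, and $Z=E^+$ gives the lower bound. We have $c_L(Z)\le p(|Z|)$. By (1), the ratio is therefore below $(\log2)/\tau_L$ when $|Z|>14\tau_L^2$.

For $s\geq1$, we have $p(s)\le5^{s/4}$, with equality only for $s=4$ (see also [9]). Indeed, (1) covers $s\ge41$, and a table of $p(s)$ covers the other values. So the upper bound holds, and it is attained if and only if the five permutations with four states are equivalent. This requires $C_4\equiv_L4C_1$ and $C_3\equiv_L3C_1$, that is, $12\mid a$ for all $a\in L$. Conversely, if $12\mid a$, all five have product $4C_a$ with $C_a$.

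Finally, Lemma 4 gives $c_{\{q\}}(Z)=\prod_{q\nmid y}(1+\lfloor|Z_y|/q\rfloor)\le2^{|Z|/q}$, and $\tau_{\{q\}}=q$. ∎

Otter [13] proved that the number $t_s$ of rooted trees with $s$ vertices is asymptotic to a positive constant times $\alpha^ss^{-3/2}$. This is also the number of dendrons with $s$ states. Deleting an arc of the cycle shows that there are at most $st_s$ connected FDSs with $s$ states.

**Theorem 12.** *For every $L$,*
$$\log Q_L(n)=\kappa_L\log\alpha\cdot\frac n{\log n}+O\Big(\frac{n\log\log n}{\log^2n}\Big).$$
*In the upper bound, the implied constant does not depend on $L$.*

*Proof.* Let $|X|=n$ and $h=\log_\alpha(n/\log^4n)$. By Lemma 3 and (2),
$$\log c_L(X)\le\sum_W\log c_L(X_W).$$
The terms with $|W|\ge h$ contribute at most $\kappa_L\sum_{|W|\ge h}|X_W|\le\kappa_Ln/h$.

The number of other terms is $M=O(\alpha^h)=O(n/\log^4n)$. By (1) and the Cauchy–Schwarz inequality, they contribute $O(\sqrt{Mn})=O(n/\log^2n)$. Since $h=\log_\alpha n-O(\log\log n)$ and $\kappa_L$ is bounded, the upper bound follows.

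For the lower bound, let $Z$ attain $\kappa_L$, and put $z=|Z|$. Let $s$ be the least integer with $zst_s\ge n$, so that $s=\log_\alpha n+O(\log\log n)$. Choose $j=\lfloor n/(zs)\rfloor\le t_s$ distinct dendrons $W_1,\dots,W_j$ with $s$ states. Then $X=\sum_iW_i[Z]$ has at most $n$ states. As $k(W_i)=1$, Lemma 3 gives
$$\log c_L(X)=jz\kappa_L\ge\kappa_L(n/s-z).\qquad∎$$

### 4.2 Permutations

Let $\ell=\operatorname{lcm}L$. The possible values of $\ell_y$ are the divisors $u$ of $\ell$ with $u\wedge(\ell/u)=1$. All sums over $u$ range over these divisors. The free integers $y$ with $\ell_y=u$ form a periodic set of density
$$\delta_u=\prod_{q\mid u}\Big(1-\frac1q\Big)\prod_{q\mid\ell/u}q^{-v_q(\ell)-1}.$$

Let $g_u(s)$ be the maximum of $\log c_{L\wedge u}(V)$ over the permutations $V$ with $s$ states whose cycle lengths divide $u$. For $t>0$, define
$$f_u(t)=\max_{s\in\mathbb N}\,(g_u(s)-ts),$$
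and put
$$I_u=\int_0^\infty f_u(t)\,dt,\qquad J_L=\sum_u\delta_uI_u.$$
The next proof uses a multiplier, in the manner of Ramanujan's superior highly composite numbers.

**Theorem 13.** *The constant $J_L$ is finite, it is positive if and only if $1\notin L$, and*
$$\log R_L(n)=\big(2\sqrt{J_L}+o(1)\big)\sqrt n.$$

*Proof.* If $1\in L$, both sides vanish. Otherwise, the pair $E^\pm$ shows that $g_\ell(\tau_L)\ge\log2$, so $J_L>0$.

Let $D$ be the number of divisors of $\ell$. Then $0\le g_u(s)\le\min(s,D\log(1+s))$. Let $s_u(t)$ be the least $s$ attaining $f_u(t)$. Both $s_u$ and $f_u$ vanish for $t\ge1$. From $ts_u(t)\le g_u(s_u(t))\le D\sqrt{s_u(t)}$, we get $s_u(t)\le D^2/t^2$, and hence
$$f_u(t)+ts_u(t)=g_u(s_u(t))\le D\log(1+D^2/t^2).$$
In particular, $I_u$ is finite. On each interval $[\varepsilon,1]$, the function $f_u$ is piecewise affine with slope $-s_u(t)$. Integration by parts gives $\int_0^\infty ts_u(t)\,dt=I_u$.

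The logarithmic bound also controls Riemann sums near $0$. Therefore, as $\beta\to0$, summing over free $y$,
$$\sum_yf_{\ell_y}(\beta y)\sim\frac{J_L}\beta\qquad\text{and}\qquad\sum_y\beta y\,s_{\ell_y}(\beta y)\sim\frac{J_L}\beta.\tag{3}$$

Let $Z$ be a permutation with $n=\sum_yy|Z_y|$ states. By Lemma 4,
$$\log c_L(Z)\le\sum_yg_{\ell_y}(|Z_y|)\le\beta n+\sum_yf_{\ell_y}(\beta y).$$
Taking $\beta=\sqrt{J_L/n}$ proves the upper bound.

For the lower bound, fix $\varepsilon>0$ and take $\beta=(1+\varepsilon)\sqrt{J_L/n}$. Choose each $Z_y$ with $s_{\ell_y}(\beta y)$ states so that it attains $g_{\ell_y}$. By (3), $|Z|\sim J_L/\beta^2$, so $|Z|\le n$ for large $n$. By (3) and Lemma 4,
$$\log c_L(Z)\sim\frac{2J_L}\beta=\frac{2\sqrt{J_Ln}}{1+\varepsilon}.$$
Letting $\varepsilon\to0$ completes the proof. ∎

## 5 Number of factorisations

An FDS with at least two states is *irreducible* if it is not a product of two FDSs with at least two states each. A *factorisation* of $B$ is a multiset of irreducibles with product $B$. Let $F(N)$ be the maximum number of factorisations of a non-empty FDS with at most $N$ states, and let $G(N)$ be the same maximum for permutations.

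We need to know which divisor is the most ambiguous relative to its size. Put
$$\theta=\sum_{j\ge1}\log^2(1+1/j)=0.977\ldots$$

**Lemma 14.** *For all $a\ge1$, we have $J_{\{a\}}\le a\theta/16$, with equality for $a=2$.*

*Proof.* We may assume $a\ge2$. For $L=\{a\}$, we have $g_u(s)=\log p_u(s)$, where $p_u(s)$ counts the partitions of $s$ into divisors of $u$. Equivalently, $p_u(s)$ counts the tuples $(j_e)_{e\mid u,\,e>1}$ of non-negative integers with $\sum_e ej_e\le s$. Note that $I_1=0$.

*Most values of $a$.* We have $p_u(s)\exp(-ts)\le\prod_{e\mid u,\,e>1}(1-\exp(-te))^{-1}$. Taking logarithms and integrating gives
$$I_u\le\frac{\pi^2}6\sum_{e\mid u,\ e>1}\frac1e.$$
Expanding prime by prime shows that $\sum_u\delta_u\sum_{e\mid u}1/e=1$. Hence $J_{\{a\}}\le\frac{\pi^2}6\eta(a)$, where
$$\eta(a)=1-\sum_u\delta_u=1-\prod_{q\mid a}\big(1-q^{-1}+q^{-v_q(a)-1}\big).$$
Since $0.037\,\pi^2/6<\theta/16$, it suffices to have $\eta(a)\le0.037a$. This is clear for $a\ge28$. It holds for $19\le a\le27$, where $\eta(a)\le2/3$. It also holds for the following values.

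| $a$ | 5 | 7 | 9 | 10 | 11 | 13 | 14 | 15 | 16 | 17 | 18 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $\eta(a)\le$ | .16 | .13 | .30 | .37 | .09 | .08 | .35 | .35 | .47 | .06 | .48 |

*The values $2,3,4$.* Let
$$\varphi(t)=\max_{j\in\mathbb N}\,(\log(1+j)-jt)=\sum_{j\ge1}\max\big(0,\log(1+1/j)-t\big),$$
whose integral is $\theta/2$. For prime $q$, we have $f_q(t)=\varphi(qt)$, so $I_q=\theta/(2q)$. Since $p_4(2i)=p_4(2i+1)=(1+\lfloor i/2\rfloor)(1+\lceil i/2\rceil)$, we have $f_4(t)=2\varphi(2t)$, so $I_4=\theta/2$. Thus
$$J_{\{2\}}=\theta/8,\qquad J_{\{3\}}=\theta/9,\qquad J_{\{4\}}=\theta/4.$$

*The values $6,8,12$.* The number of partitions of $n$ into parts $1,2,3$ is the integer nearest to $(n+3)^2/12$. It is therefore at most
$$(n+3)^2/12+1/4=(1+n/6)^3-(n/6)^3.$$
Summing over $n=s,s-6,\dots$ gives $p_6(s)\le(1+s/6)^3$. Maximising over real $s\geq0$, we obtain
$$I_6\le\int_0^{1/2}\Big(3\log\frac1{2t}-3+6t\Big)dt=\frac34.$$
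The description by tuples gives $p_8\le p_6$, so $I_8\le3/4$. Summing over the numbers of parts $4$ and $12$ gives $I_{12}\le I_6+\frac{\pi^2}6(\frac14+\frac1{12})<1.3$. Hence
$$J_{\{6\}}=\tfrac{I_6}3+\tfrac{I_2}{18}+\tfrac{I_3}6<0.3,\qquad J_{\{8\}}=\tfrac{I_8}2\le0.375,\qquad J_{\{12\}}=\tfrac{I_{12}}3+\tfrac{I_4}{18}+\tfrac{I_3}{12}<0.48.$$
Each of these is less than $a\theta/16$. ∎

**Theorem 15.** *As $N\to\infty$,*
$$\log F(N)\sim\frac{\log2\,\log\alpha}4\cdot\frac N{\log N}\qquad\text{and}\qquad\log G(N)\sim\frac12\sqrt{\theta N}.$$

*Proof.* Let $n$ be the largest prime not exceeding $N/2$, so that $n\sim N/2$. The cycle $C_2$ and all FDSs with $n$ states are irreducible. As $X$ ranges over a class of $\equiv_{\{2\}}$ consisting of FDSs with $n$ states, the multisets $\{C_2,X\}$ are distinct factorisations of one FDS. Thus $F(N)\ge Q_{\{2\}}(n)$ and $G(N)\ge R_{\{2\}}(n)$. Since $\kappa_{\{2\}}=\frac12\log2$ and $J_{\{2\}}=\theta/8$, Theorems 12 and 13 give the lower bounds.

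For the upper bounds, let $B=X_1\cdots X_j$ be a factorisation with $j\ge2$ and $|X_1|\le\dots\le|X_j|$. Then $j\le\log_2N$, and each of $X_1,\dots,X_{j-1}$ has at most $\sqrt N$ states. There are $\exp(O(\sqrt N\log^2N))$ choices for these factors. If $B$ is a permutation, then so are its factors, and (1) leaves only $\exp(O(N^{1/4}\log N))$ choices. Both quantities are negligible. It remains to count the solutions $X_j$ of $AX_j=B$, where $A=X_1\cdots X_{j-1}$.

For $F$, there are at most $Q_{L(A)}(\lfloor N/|A|\rfloor)$ solutions. If $|A|=2$, then $L(A)$ is $\{1\}$ or $\{2\}$, and Theorem 12 gives the required bound. If $|A|\ge3$, we apply the uniform upper bound of Theorem 12 with $n=\lfloor N/3\rfloor$, and use $\kappa_{L(A)}/3\le\frac1{12}\log5<\frac14\log2$.

For $G$, if $|A|\ge30$, there are at most $p(\lfloor N/30\rfloor)\le\exp(0.47\sqrt N)$ solutions, and $0.47<\frac12\sqrt\theta$. If $|A|<30$, choose $a\in L(A)$, so that $a\le|A|$. There are at most $R_{\{a\}}(\lfloor N/a\rfloor)$ solutions. Theorem 13 and Lemma 14, applied to these finitely many $a$, give the required bound. ∎

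## 6 Polynomial-time algorithm for a fixed divisor

FDSs are now given explicitly by their transition tables. The input size $n$ is the degree of $P$ plus the total number of states of $B$ and of the coefficients of $P$. We use the following result.

> **Porreca and Rolland** [16, Theorem 1]. If $\min L(P)$ divides every element of $L(P)$, then one can find a solution of $P(X)=B$, or determine that there is none, in time polynomial in $n$.

We also need a standard recursion on binary digits.

**Lemma 16.** *Let $M$ be a matrix with at most $D$ columns, at most $D^2$ rows, entries in $\{0,\dots,\ell\}$ and no zero column. Let $b$ be a vector with entries in $\{0,\dots,H\}$. The solutions of $Mz=b$ in non-negative integers can be counted, and one found if any exists, in time $(D\ell+1)^{O(D^2)}\log^{O(1)}(H+2)$.*

*Proof.* Let $c(b)$ be the number of solutions. Then $c(0)=1$, and $c(b)=0$ if $b$ has a negative or non-integral entry. For any other $b$, separating the last binary digit of each unknown gives
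$$c(b)=\sum_\epsilon c\big((b-M\epsilon)/2\big),$$
where $\epsilon$ ranges over the vectors of zeros and ones. The recursion has depth $O(\log(H+2))$. By induction, each entry of an argument at depth $i$ lies between the corresponding entry of $b/2^i$ and that number minus $D\ell$. So there are at most $(D\ell+1)^{D^2}$ integral arguments at each depth. We tabulate their values, and read a solution off the table. ∎

**Theorem 17.** *Let $\ell=\operatorname{lcm}L(P)$, and let $D$ be the number of divisors of $\ell$. The solutions of $P(X)=B$ can be counted, and one found if any exists, in time $\ell^{O(D^2)}n^{O(1)}$, where the implied constants are absolute.*

*Proof.* Put $L=L(P)$. If $A_0$ is not a sum of components of $B$, there is no solution. Otherwise we remove it from both sides, and assume $A_0=0$. We may also assume that every cycle length of $B$ is a multiple of an element of $L$, since this is true of $P(X)$.

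**One equation for each cycle length.** For $a\in L$, the set $L(C_aP)$ contains $a$ and consists of multiples of $a$. By the result quoted above, we find in polynomial time an FDS $Y^a$ with $C_aP(Y^a)=C_aB$. If there is none, then $P(X)=B$ has no solution. We claim that
$$P(X)=B\iff C_aX=C_aY^a\ \text{ for all }a\in L.\tag{4}$$

If $P(X)=B$, then $C_aP(X)=C_aP(Y^a)$, and Lemma 2 applied to $C_aP$ gives $C_aX=C_aY^a$.

Conversely, assume the right-hand side, and let $T$ be connected. If the cycle length of $T$ is a multiple of some $a\in L$, then $\hom(T,C_a)>0$. Hence $\hom(T,X)=\hom(T,Y^a)$, and
$$\hom(T,P(X))=\hom(T,P(Y^a))=\hom(T,B).$$
Otherwise, $\hom(T,P(X))=0=\hom(T,B)$. Lemma 1 proves (4).

**Splitting into small systems.** By Lemmas 3 and 4, the right-hand side of (4) splits into one independent system for each primitive $W$ and each free $y$:
$$C_b\,(X_W)_y=C_b\,(Y^a_W)_y\quad\text{for all }a\in L,\qquad\text{where }b=\frac a{a\wedge k(W)}\wedge\ell_y.$$
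If all right-hand sides vanish, the only solution is $(X_W)_y=0$. The other pairs $(W,y)$ come from components of the $Y^a$. They are polynomially many, and they are computed in polynomial time from canonical forms of rooted trees and cyclic words.

The unknowns of each system are the multiplicities of the cycles in $(X_W)_y$, of which there are at most $D$. Comparing multiplicities gives at most $|L|D\le D^2$ linear equations, with coefficients in $\{0,\dots,\ell\}$, no zero column, and right-hand sides bounded by $n^{O(1)}$. We apply Lemma 16 to each system. The product of the counts is the number of solutions of $P(X)=B$, and a choice of one solution for each system gives an $X$. ∎

## 7 Conclusion

The set of cycle lengths of $A$ determines every failure of cancellation by $A$, the unique smallest failure, and the growth of the maximum number of quotients. Without a fixpoint, this number is $1$ below $\tau_L$ states and eventually grows like $\exp(\Theta(n/\log n))$.

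Three questions remain. The constant $\kappa_L$ is computable by Lemma 11, but we have a closed form only for special sets $L$. We have also made no attempt to optimise the dependence on $\ell$ in Theorem 17. Finally, if $B$ has a fixpoint, then all its divisors are cancellative, and the proof of Theorem 15 bounds its number of factorisations by $\exp(O(\sqrt N\log^2N))$. We do not know the correct order in this case.
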